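\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{center}
{\Large\bf Free boson limit of the Calogero-Sutherland gas\\[2mm] at positive temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the density fluctuations of the Calogero-Sutherland gas at low temperature converge, on the scale of the thermal length, to a free massless boson in its thermal state. This holds at every coupling, uniformly in the size of the system, and for all real times short compared to the dispersion time of a thermal phonon. We obtain all correlation functions of exponentials of the density, and also the density-density correlation function.

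\bigskip
\noindent MSC-class: 82B10, 81V70, 82B23, 60F05
\end{abstract}

\section{Introduction}

Haldane's Luttinger liquid hypothesis \cite{Hal} says that the long waves in a gapless one dimensional quantum fluid are free bosons, however strong the interaction. In this paper we prove its positive temperature version for the density field of the Calogero-Sutherland (CS) gas, including the thermodynamic limit. We first describe the problem and then state what we prove.

\medskip
\noindent{\bf Background:}
The CS gas consists of $N$ bosons on a circle of length $L$ with the Hamiltonian
\begin{equation}\label{HN}
H_N=-\sum_{j}\partial_j^2+\sum_{j<l}U(x_j-x_l),\qquad
U(x)=\frac{2g(g-1)(\pi/L)^2}{\sin^2(\pi x/L)} .
\end{equation}
Here $g>0$, and wave functions behave like $|x_j-x_l|^g$ at collisions \cite{Su}. Let $E_0$ be the ground state energy. At density $n=N/L$ the velocity of sound is $c=2\pi gn$, and at temperature $T$ the {\em thermal length} is $c/T$.

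The model is scale covariant, so we take the thermal length as unit of length, i.e., $T=c$. We measure time in units of $1/T$. The Gibbs state and the dynamics are then
\begin{equation}
\omega(Z)=\frac{\Tr e^{-H}Z}{\Tr e^{-H}},\qquad Z(t)=e^{itH}Ze^{-itH},\qquad H=\frac{H_N-E_0}{c}.
\end{equation}
Now $n$ is the number of particles per thermal length. Since $T/n^2=2\pi g/n$, {\em low temperature} means $n\to\infty$. The {\em thermodynamic limit} is $L\to\infty$ at fixed $n$.

For a function $F$ on the circle put
\begin{equation}
X(F)=\sum_jF(x_j)-n\int F,\qquad W(F)=e^{iX(F)},
\end{equation}
and write $X(F,t)$ and $W(F,t)$ for these operators at time $t$. The prediction \cite{Hal,KY} is that $X$ becomes a Gaussian field with two-point function
\begin{equation}\label{cov}
\cC(F,s;G,t)=\frac1{2\pi gL}\sum_{k\ne0}\hat F(-k)\hat G(k)\,
\frac{k\cosh\bigl(k/2+ik(t-s)\bigr)}{\sinh(k/2)} .
\end{equation}
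This is the current of a free boson at temperature one. For $L\to\infty$ the kernel of $\cC$, at distance $x$ and time difference $\tau=s-t$, is
\begin{equation}\label{sinh}
-\frac1{4g}\left(\frac1{\sinh^2\pi(\tau-x-i0)}+\frac1{\sinh^2\pi(\tau+x-i0)}\right).
\end{equation}

Much is known at zero temperature. The positions then form the circular $\beta$-ensemble with $\beta=2g$. Its fluctuations are Gaussian on global and mesoscopic scales \cite{Joh,Lam}, and the global fluctuations in imaginary time were obtained in \cite{Sp}. At rational $g$ there are exact formulas for the dynamical two-point function \cite{Ha,LPS}.

At positive temperature the spectrum and the thermodynamics are known \cite{Su} and agree with conformal field theory \cite{KY}. They do not determine the correlations, and in the thermodynamic limit the relevant eigenstates contain an extensive number of excitations. Fluctuation theorems exist for free fermions, which correspond to $g=1$ and are determinantal (see e.g.\ \cite{JL}). The Luttinger model, whose dispersion is linear, is exactly bosonic \cite{ML}, and Luttinger liquid behavior has been proven for weakly interacting lattice fermions \cite{BFM}. To our knowledge, Eq.~\eqref{sinh} has not been derived from the Gibbs state of Eq.~\eqref{HN} for any $g\neq1$.

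\medskip
\noindent{\bf Summary of results:}
We prove that, for every $g>0$ and as $n\to\infty$,
\begin{align}
\omega\bigl(W(F_1,t_1)\cdots W(F_p,t_p)\bigr)&=\exp\Bigl(-\tfrac12\sum_a\cC_{aa}-\sum_{a<b}\cC_{ab}\Bigr)+o(1),\label{main1}\\
\omega\bigl(X(F_1,t_1)X(F_2,t_2)\bigr)&=\cC_{12}+o(1),\label{main2}
\end{align}
where $\cC_{ab}=\cC(F_a,t_a;F_b,t_b)$ (Theorems \ref{T1} and \ref{T2}). The convergence is uniform in $L\ge1$, and the times may be as large as $o(n)$.

In Section~2 we bound the density fluctuations by the excitation energy (Proposition~\ref{P1}). In Section~3 we show that density and current obey the wave equation up to an error of order $1/n$ in a trace norm (Proposition~\ref{P2}). The point of this norm is that it only requires the {\em mean} energy density, which the known spectrum provides. In Section~4 we combine the wave equation with the KMS condition to get a Ward identity (Proposition~\ref{P3}), and we deduce Eq.~\eqref{main1}. In Section~5 we show that the limiting bosons account for all of the thermal energy. No energy is then left for rare large fluctuations, and this gives Eq.~\eqref{main2}. Three Appendices contain the proofs of the technical Lemmas.

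Several of our tools have earlier sources. Proposition~\ref{P1} is a loop equation estimate in the tradition of \cite{Joh,BMP}, and the analytic field in it is familiar from collective field theory \cite{AW}. We use the Duhamel inner product \cite{DLS} and the third moment sum rule \cite{Puff}. Gaussian KMS states of fluctuation operators were obtained for clustering lattice systems in \cite{GVV}. Lemma~\ref{L2}(c) is an elementary form of a standard argument about ultraproducts \cite{AH}.

\medskip
\noindent{\bf Notation:}
Throughout, $g$ is fixed and $(N,L)$ runs through an arbitrary sequence with $L\ge1$ and $n\to\infty$. The symbols $o$ and $O$ refer to this sequence, and constants $C$ are uniform along it. Wave numbers $k$ lie in $h\Z$ with $h=2\pi/L$. We write $e_k(x)=e^{ikx}$, $\hat F(k)=\int Fe_{-k}$ and $\rho_k=\sum_je_k(x_j)$. Norms $\|F\|_q$ are taken on the circle, and $\langle\cdot\rangle=L^{-1}\int dx$. For functions of the positions we write $\E$ instead of $\omega$. Finally, $\dot Z=i[H,Z]$.

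A {\em test sequence} is a sequence of trigonometric polynomials $F$ of mean zero, with $\|F\|_1$ bounded and frequencies in a fixed interval $[-K,K]$. It is {\em gapped} if the frequencies avoid a fixed neighborhood of $0$. For test sequences $\|F\|_2$ and $\|F\|_\infty$ are bounded. By Bernstein's inequalities, $F'$ and $F(\cdot+z)$ with $\im z$ bounded are again test sequences. Fourier multipliers which are smooth on $\R\setminus\{0\}$ preserve gapped test sequences.

\section{The CS gas at finite temperature}

\subsection{The Gibbs state}

The ground state is $\Psi_0=\prod_{j<l}|\sin(\pi(x_j-x_l)/L)|^g$, and $E_0=\pi^2g^2N(N^2-1)/3L^2$. Let $\mu$ be the probability measure proportional to $\Psi_0^2\,d^Nx$. We divide wave functions by $\Psi_0$. Then $cH$ becomes
\[
\cL=-\sum_j(\partial_j+\beta_j)\partial_j,\qquad \beta_j=\partial_j\log\Psi_0^2,
\]
acting on symmetric functions in $L^2(\mu)$. On smooth symmetric functions its quadratic form is $\int|\nabla\psi|^2d\mu$.

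We use the following facts \cite{Su}, \cite[VI.10]{Mac}. There is an orthonormal basis of symmetric trigonometric polynomials $\psi_\lambda$ (Jack polynomials), labeled by integers $\lambda_1\ge\dots\ge\lambda_N$. They are eigenfunctions of the translations, and $H\psi_\lambda=\eps_\lambda\psi_\lambda$ with
\begin{equation}\label{spec}
\eps_\lambda=\frac hN\sum_{j=1}^{N-1}j(N-j)(\lambda_j-\lambda_{j+1})+\frac h{gN}\sum_{j=1}^N\lambda_j^2 .
\end{equation}
This defines $H$ as a self-adjoint operator. Moreover, for $m>0$ the function $\rho_{mh}\psi_\lambda$ is a combination of those $\psi_\kappa$ with $\kappa_j\ge\lambda_j$ and $\sum_j(\kappa_j-\lambda_j)=m$.

At fixed $(N,L)$, the fields below and the exponentials $W$ therefore have matrices which grow at most polynomially along the diagonal and decay rapidly away from it. This justifies our algebraic manipulations under traces. We write $p_\lambda$ for the Gibbs weights and $\Omega$ for the square root of the density matrix.

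\begin{Lem}\label{L1}
We have $\log\omega(e^{H/2})\le CL$, and hence $\omega(H)\le CL$. If $L\to\infty$, then $\omega(H)/L\to\pi/6$.
\end{Lem}
\noindent{\it (Proof in Appendix~A)}

\medskip
Besides the operator norm $\|\cdot\|_\infty$ we use two norms and the Duhamel inner product,
\begin{gather*}
\|Z\|^2=\omega(Z^*Z+ZZ^*),\qquad \|Z\|_*=\Tr|\Omega Z\Omega|,\\
(Y,Z)=\sum_{\lambda,\kappa}\overline{Y_{\lambda\kappa}}\,Z_{\lambda\kappa}\int_0^1p_\lambda^sp_\kappa^{1-s}ds .
\end{gather*}
All three are invariant under the dynamics, and
\begin{equation}\label{holder}
|\omega(Z)|\le\|Z\|_*,\qquad \|Z_1Z_2\|_*\le\|Z_1\|\,\|Z_2\| .
\end{equation}
We call a sequence $Y$ {\em analytic} if $Y(t)$ extends to an entire function with $\|Y(z)\|_\infty$ uniformly bounded on each horizontal strip. We call it {\em tame} if $\|Y\|_\infty$ is bounded and $\|Y(t)-Y\|\le\theta(t)$, for a fixed function $\theta$ with $\theta(t)\to0$ as $t\to0$. Put
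\[
Y^\delta=(2\pi)^{-1/2}\int_\R Y(\delta s)e^{-s^2/2}ds .
\]

\begin{Lem}\label{L2}
(a) We have $(Y,\dot Z)=-i\omega([Z,Y^*])$ and $(\dot Z,\dot Z)=\omega([Z^*,[H,Z]])$. Moreover $2(Z,Z)\le\|Z\|^2$, and
\begin{gather}
\bigl|\tfrac12\omega(Y^*Z+ZY^*)-(Y,Z)\bigr|\le\tfrac1{12}(\dot Y,\dot Y)^{1/2}(\dot Z,\dot Z)^{1/2},\label{FB}\\
\|Z(t)-Z\|^2\le2(|t|+t^2)(\dot Z,\dot Z).\label{cont}
\end{gather}

(b) If $Y$ is analytic, then left and right multiplication by $Y$ are uniformly bounded for $\|\cdot\|$ and for $\|\cdot\|_*$. Moreover $\omega(ZY)=\omega(Y(-i)Z)$ and $|(Y,Z)|\le C\|Z\|_*$.

(c) Let $Y$ be tame. Then $Y^\delta$ is analytic and tame, and $\|Y-Y^\delta\|\to0$ as $\delta\to0$. If $\|Z\|_\infty$ is bounded and $\|Z\|\to0$, then $\|YZ\|+\|ZY\|\to0$. Both statements are uniform in $Y$, given $\theta$ and the operator norm bounds. Products of tame sequences are tame.

(d) If $Y$ is tame, $\|Z\|$ is bounded and $\|Z\|_*\to0$, then $\|[Z,Y]\|_*\to0$.
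\end{Lem}
\noindent{\it (Proof in Appendix~B)}

\subsection{Density fluctuations}

\noindent{\bf Definition:} {\it For smooth $F$ let
\[
A(F)=\sum_jF(x_j)\partial_j,\qquad V(F)=\sum_j\bigl(F'(x_j)+F(x_j)\beta_j\bigr),
\]
so that $A(F)^*=-A(\bar F)-V(\bar F)$. For $y>0$ let $P_y=L^{-1}\sum_ke^{-|k|y}e_k$ be the Poisson kernel, and put
\[
u(x,y)=h\sum_{k>0}\rho_ke^{-ikx-ky},\qquad v=\im u,\qquad
\nu=n+\frac{\re u}{\pi}=\sum_jP_y(x_j-x)>0 .
\]}

For a series $\Theta=h\sum_{k>0}\Theta_ke^{-ikx-ky}$ of this type, $\Lambda=-\partial_y$ multiplies $\Theta_k$ by $k$. For trigonometric polynomials $F$ we have
\begin{equation}\label{pair}
\frac1L\sum_{k>0}\hat F(k)\Theta_k=\frac1{2\pi}\int F(x-i)\,\Theta(x,1)\,dx .
\end{equation}
Since $\beta_j=gh\sum_{l\ne j}\cot(h(x_j-x_l)/2)$, symmetrizing in $j,l$ and summing a geometric series gives, for $k>0$,
\[
V(e_k)=i\Bigl[(c+(1-g)k)\rho_k+gh\sum_{0<a<k}\rho_a\rho_{k-a}\Bigr].
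\]
Equivalently,
\begin{equation}\label{Theta}
V(e_k)=i\Theta_k\quad\mbox{ with }\quad\Theta=cu+gu^2+(1-g)\Lambda u .
\end{equation}

\begin{Prop}\label{P1}
Let $\omega'$ be any mixture of smooth symmetric wave functions with finite mean energy. Then
\begin{equation}\label{hardy}
\omega'\bigl(\langle|u|^2(n+\nu)\rangle\bigr)\le Cn\bigl(y^{-2}+\omega'(H)/L\bigr).
\end{equation}
In the Gibbs state,
\begin{gather}
\E|u|^2\le C(1+y^{-2}),\qquad \E|u|^3\le Cn(1+y^{-2}),\label{ubound}\\
\frac1{L^2}\sum_{0<k\le K}\E|\rho_k|^2\le C(1+K^2),\qquad
\|X(F)\|^2\le C\sup_k(1+|k|)^3|\hat F(k)|^2 .\label{Xbound}
\end{gather}
\end{Prop}

\begin{Rem}
The constants do not depend on $L$. Thus $X(F)$ is of order one, although about $n$ particles contribute to it.
\end{Rem}

\noindent{\em Proof:}
We use the notation of the Gibbs state; the proof of Eq.~\eqref{hardy} is the same for any mixture. Let $A=A(P_y(\cdot-x))$ and $V=V(P_y(\cdot-x))$. Define the {\em local energy}, a function of the positions, by
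\[
\mathsf e_{x,y}=\frac1c\sum_\lambda p_\lambda\sum_jP_y(x_j-x)|\partial_j\psi_\lambda|^2 .
\]
Then $\langle\int\mathsf e_{x,y}\,d\mu\rangle=\omega(H)/L$, and Cauchy's inequality gives
\begin{equation}\label{CS}
\sum_\lambda p_\lambda|A\psi_\lambda|^2\le c\,\nu\,\mathsf e_{x,y}.
\end{equation}

By Eq.~\eqref{Theta}, $V=-\im\Theta/\pi=-2g\nu v-(1-g)\im(\Lambda u)/\pi$. Summing the series explicitly shows that
\[
\Bigl|h\sum_{k>0}ke^{ikx-ky}\Bigr|=\frac{\pi hP_y(x)}{\sinh hy}\le\min\Bigl(\frac{\pi P_y(x)}y,\frac1{y^2}\Bigr).
\]
Hence $|\Lambda u|\le\pi\nu/y$ and $|Av|\le\nu/y^2$.

Let $\Phi$ be a real smooth function with $|\Phi'|\le3$, and suppose that $\Phi(v)$ and $\Phi'(v)$ vanish outside a set $\cE$ of configurations. We take the expectation of
\[
\Phi(v)A+A^*\Phi(v)=-\Phi'(v)(Av)-V\Phi(v)
\]
and use Eq.~\eqref{CS}. This gives
\begin{multline}\label{loop}
2g\,\E[\nu v\Phi(v)]\le\frac3{y^2}\E[\nu1_\cE]+\frac{|1-g|}y\E[\nu|\Phi(v)|]\\
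+2\Bigl(\E[\nu\Phi(v)^2]\;c\int_\cE\mathsf e_{x,y}\,d\mu\Bigr)^{1/2}.
\end{multline}
Take $\Phi(v)=v$ and average over $x$. Since $\langle\nu\rangle=n$, the number $I=\E\langle\nu v^2\rangle$ obeys
\[
2gI\le3ny^{-2}+|1-g|y^{-1}(nI)^{1/2}+2\bigl(Ic\,\omega(H)/L\bigr)^{1/2}.
\]
Thus $I\le Cn(y^{-2}+\omega(H)/L)$. The function $u$ has frequencies of one sign only, so $\langle u^2\rangle=\langle u^3\rangle=0$. The real parts of these relations give
\begin{equation}\label{cubic}
\langle|u|^2(n+\nu)\rangle=4\langle\nu v^2\rangle ,
\end{equation}
and Eq.~\eqref{hardy} follows.

The Gibbs state is translation invariant, so for it the averages can be dropped. Lemma~\ref{L1} then gives the first bound in Eq.~\eqref{ubound}. The second follows from $|\re u|\le\pi(n+\nu)$ and M.~Riesz' inequality $\langle|u|^3\rangle\le C\langle|\re u|^3\rangle$.

Finally, $\E|u|^2=h^2\sum_{k>0}e^{-2ky}\E|\rho_k|^2$. Taking $y=1/K$ gives the first bound in Eq.~\eqref{Xbound}. The second follows by splitting $\E|X(F)|^2=L^{-2}\sum_{k\ne0}|\hat F(k)|^2\E|\rho_k|^2$ into dyadic blocks. \hfill$\square$

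\section{Equations of motion}

We define the current and the chiral fields by
\[
J(F)=-\frac{2i}cB(F),\qquad B(F)=A(F)+\tfrac12V(F),\qquad X_\pm(F)=X(F)\pm J(F).
\]

\begin{Prop}\label{P2}
There is a linear map $\cR$, from trigonometric polynomials of mean zero to operators, such that
\begin{equation}\label{eom}
\dot X(F)=J(F'),\qquad \dot J(F)=X(F')+\cR(F')
\end{equation}
for all trigonometric polynomials $F$. For every test sequence $G$,
\begin{gather}
\|\cR(G)\|_*\le C/n,\qquad (\cR(G),\cR(G))\le C,\qquad \|X_\pm(G)\|\le C,\label{Rbound}\\
\|X_\pm(G,t)-X_\pm(G(\cdot\pm t))\|_*\le C|t|/n .\label{transport}
\end{gather}
For smooth real $F$,
\begin{equation}\label{fsum}
(\dot X(F),\dot X(F))=(\dot W(F),\dot W(F))=\frac{\|F'\|_2^2}{\pi g}.
\end{equation}
Finally, let $F$ be a real test sequence, and let $G$ have bounded frequencies and bounded $\|G\|_\infty$. Then
\begin{equation}\label{ccr}
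\Bigl\|[J(G),W(F)]-\frac1{\pi g}\Bigl(\int GF'\Bigr)W(F)\Bigr\|_*\le C/n .
\end{equation}
\end{Prop}

\begin{Rem}\label{tame}
By Eqs.~\eqref{fsum} and \eqref{cont}, $W(F,t)$ is tame whenever $\|F'\|_2$ is bounded, for any sequence of times $t$.
\end{Rem}

\begin{Rem}
The error in Eq.~\eqref{eom} is controlled by $F'$ alone, so $F$ need not be localized. This will allow us to control the longest waves.
\end{Rem}

\noindent{\em Proof:}
We need two computations. Let $T(F)$ be the operator with quadratic form $\sum_j\int F(x_j)|\partial_j\psi|^2d\mu$.

\begin{Lem}\label{L3}
We have $[\cL,B(F)]=2T(F')+\frac12(\cL V(F))$, where the last term is multiplication by the function $\cL V(F)$. For $k>0$,
\[
\cL V(e_k)=ik(c^2\rho_k+S_k),
\]
where
\begin{multline}\label{S}
S=2gcu^2+\tfrac43g^2u^3+2c(1-g)\Lambda u+2g(1-g)\bigl[\Lambda(u^2)-\Lambda^{-1}\bigl((\Lambda u)^2\bigr)\bigr]\\
+\bigl((1-g)^2+\tfrac g3\bigr)\Lambda^2u-\tfrac g3h^2u .
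\end{multline}
\end{Lem}
\noindent{\it (Proof in Appendix~C.1)}

\begin{Lem}\label{L4}
If the frequencies of $F$ lie in $[-K,K]$, then $(\dot J(F),\dot J(F))\le C_K\|F'\|_2^2$.
\end{Lem}
\noindent{\it (Proof in Appendix~C.2)}

\medskip
The product rule gives $[\cL,X(F)]=-2B(F')$, which is the first relation in Eq.~\eqref{eom}. By Lemma~\ref{L3} and Eq.~\eqref{pair}, the second holds with $\cR(G)=c^{-2}(4T(G)+r(G))$, where
\[
r(G)=\frac1{2\pi}\int\Bigl[G(x-i)S(x,1)+G(x+i)\overline{S(x,1)}\Bigr]dx .
\]
Factorizing into Hilbert-Schmidt operators and using translation invariance we get
\[
\|T(G)\|_*\le\omega(T(|G|))=c\,\|G\|_1\,\omega(H)/L\le Cn,\qquad \|r(G)\|_*\le\E|r(G)| .
\]
At $y=1$, Eq.~\eqref{Xbound} shows that $u$, $\Lambda u$ and $\Lambda^2u$ have bounded second moments. It also gives
\[
\E\bigl|\Lambda^{-1}\bigl((\Lambda u)^2\bigr)\bigr|\le\int_1^\infty\E|\Lambda u|^2dy=\frac{h^2}2\sum_{k>0}ke^{-2k}\E|\rho_k|^2\le C .
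\]
With Eq.~\eqref{ubound} we obtain $\E|S(x,1)|\le Cn$. This proves the first bound in Eq.~\eqref{Rbound}. The second follows from Lemma~\ref{L4}, applied to a primitive of $G$, and Eq.~\eqref{Xbound}.

Both double commutators in Eq.~\eqref{fsum} equal $(2/c)\sum_jF'(x_j)^2$, which has the stated mean. Applying this to a primitive of $G$ shows that $(J(G),J(G))$ is bounded. The third bound in Eq.~\eqref{Rbound} now follows from Eq.~\eqref{FB}, Lemma~\ref{L4} and Eq.~\eqref{Xbound}.

Next, Eq.~\eqref{eom} says that
\begin{equation}\label{chiral}
\dot X_\pm(G)=\pm X_\pm(G')\pm\cR(G').
\end{equation}
So the $s$-derivative of $X_\pm(G(\cdot\pm(t-s)),s)$ is $O(1/n)$ in $\|\cdot\|_*$, which gives Eq.~\eqref{transport}. Finally,
\[
[J(G),W(F)]=\frac2c\Bigl(n\int GF'+X(GF')\Bigr)W(F),
\]
and $\|X(GF')\|\le C$ by Eq.~\eqref{Xbound}. This proves Eq.~\eqref{ccr}. \hfill$\square$

\section{A Ward identity}

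Put $b(k)=k/(1-e^{-k})$. Then $\cC=\frac12(\cC_++\cC_-)$, where
\[
\cC_\pm(F,s;G,t)=\frac1{\pi gL}\sum_{k\ne0}\hat F(-k)\hat G(k)\,b(\pm k)\,e^{\pm ik(t-s)} .
\]

\begin{Prop}\label{P3}
Let $F_1,\dots,F_p$ be real test sequences, let $G$ be a gapped test sequence, and let $t,t_1,\dots,t_p=o(n)$. Then $Y=W(F_1,t_1)\cdots W(F_p,t_p)$ obeys
\begin{equation}\label{ward}
\omega\bigl(YX_\pm(G,t)\bigr)=i\,\omega(Y)\sum_a\cC_\pm(F_a,t_a;G,t)+o(1).
\end{equation}
\end{Prop}

\noindent{\em Proof:}
We may assume $t=0$. Let $D$ be a test sequence. We compute $\omega([X_\pm(D),Y])$ in two ways.

Put $Y_\delta=\prod_aW(F_a,t_a)^\delta$. By Lemma~\ref{L2}(c), $Y_\delta$ is analytic, and $\|Y-Y_\delta\|\to0$ uniformly as $\delta\to0$. The chiral fields are bounded in $\|\cdot\|$. In both computations we may thus work with $Y_\delta$ and let $\delta\to0$ at the end.

First consider the entire function $\Gamma(z)=\omega\bigl(Y_\delta(-z)X_\pm(D(\cdot\pm(i-z)))\bigr)$. Since $\omega([H,\cdot])=0$, Eq.~\eqref{chiral} gives
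\[
\Gamma'(z)=\pm\omega\bigl(Y_\delta(-z)\,\cR(D'(\cdot\pm(i-z)))\bigr).
\]
By Lemma~\ref{L2}(b) this is $O(1/n)$ on the segment $[0,i]$, and $\Gamma(i)=\omega(X_\pm(D)Y_\delta)$. Therefore
\begin{equation}\label{first}
\omega([X_\pm(D),Y])=\omega\bigl(YX_\pm(D(\cdot\pm i)-D)\bigr)+o(1).
\end{equation}

Second, let $s=o(n)$. The difference $X_\pm(D)-X_\pm(D(\cdot\mp s),s)$ is bounded in $\|\cdot\|$, and it tends to zero in $\|\cdot\|_*$ by Eq.~\eqref{transport}. Lemma~\ref{L2}(d) and Eq.~\eqref{ccr} give
\begin{gather*}
\bigl\|[X_\pm(D),W(F_a,s)]-q_a(s)W(F_a,s)\bigr\|_*\to0,\\
q_a(s)=\pm\frac1{\pi g}\int D(x\mp s)F_a'(x)\,dx .
\end{gather*}
This norm is bounded for all real $s$ by Eq.~\eqref{holder}, and the $q_a$ are uniformly Lipschitz. By dominated convergence, $[X_\pm(D),W(F_a,t_a)^\delta]$ equals $q_a(t_a)W(F_a,t_a)^\delta$ up to two errors. One is $o(1)$ in $\|\cdot\|_*$, and the other is $O(\delta)$ in operator norm. The remaining factors of $Y_\delta$ are analytic contractions, so the Leibniz rule yields
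\begin{equation}\label{second}
\omega([X_\pm(D),Y])=\omega(Y)\sum_aq_a(t_a)+o(1).
\end{equation}

Now choose $\hat D(k)=\hat G(k)/(e^{\mp k}-1)$, which is a test sequence because $G$ is gapped. Then $D(\cdot\pm i)-D=G$ and $q_a(t_a)=i\,\cC_\pm(F_a,t_a;G,0)$. Comparing Eqs.~\eqref{first} and \eqref{second} gives the result. \hfill$\square$

\medskip
This identity says nothing about waves much longer than the thermal length. They could add a random constant to the limiting density. The next Lemma excludes this.

\begin{Lem}\label{L5}
For every real test sequence $F$,
\[
\|W(F)-1\|^2\le\frac2{\pi g}\bigl(\|F\|_2^2+\|F'\|_2^2\bigr)+o(1).
\]
\end{Lem}

\noindent{\em Proof:}
Let $0\le r\le1$ and $Y=W(rF)$. Let $G$ be the primitive of $F$ with mean zero, so that $\|G\|_\infty\le\|F\|_1$. By Eqs.~\eqref{eom} and \eqref{ccr} and Lemma~\ref{L2}(a),
\[
(Y^*,X(F)+\cR(F))=-i\omega([J(G),Y])=\frac{ir}{\pi g}\|F\|_2^2\,\omega(Y)+o(1).
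\]
By Eq.~\eqref{Rbound} and Lemma~\ref{L2}, $|(Y^*,\cR(F))|\le C\|Y-Y^\delta\|+C_\delta/n$ for every $\delta$, so this term is $o(1)$. Since $Y$ commutes with $X(F)$, Eqs.~\eqref{FB} and \eqref{fsum} give
\[
\Bigl|\frac d{dr}\omega(W(rF))\Bigr|=|\omega(YX(F))|\le\frac r{\pi g}\bigl(\|F\|_2^2+\|F'\|_2^2\bigr)+o(1).
\]
The left side is bounded. We integrate over $r$ and use $\|W(F)-1\|^2=4\re(1-\omega(W(F)))$. \hfill$\square$

\begin{Thm}\label{T1}
Let $g>0$, $L\ge1$ and $n\to\infty$. Let $f_1,\dots,f_p$ be fixed real Schwartz functions on $\R$, and put $F_a(x)=\sum_{m\in\Z}f_a(x-\xi_a+mL)$ with arbitrary $\xi_a\in\R$ depending on $(N,L)$. Let $t_a=o(n)$. Then Eq.~\eqref{main1} holds.
\end{Thm}

\begin{Rem}
Since the sequence $(N,L)$ is arbitrary, the convergence is uniform in $L$. In particular one may take the thermodynamic limit first and lower the temperature afterwards. For $p=1$ the Theorem is a central limit theorem for the particle positions in the Gibbs state.
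\end{Rem}

\noindent{\em Proof:}
Suppose first that all $\hat f_a$ have compact support in $\R\setminus\{0\}$, so that the $F_a$ are gapped test sequences. Let $\phi(r)$ be the left side of Eq.~\eqref{main1} with $F_p$ replaced by $rF_p$. Since $X=\frac12(X_++X_-)$, Proposition~\ref{P3} gives
\[
\phi'(r)=-\Bigl(\sum_{a<p}\cC_{ap}+r\,\cC_{pp}\Bigr)\phi(r)+o(1)
\]
for each $r\in[0,1]$, and all terms are bounded. Integration and induction on $p$ prove Eq.~\eqref{main1} in this case.

In general, fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For small $\eta>0$ we split each $F=F_a$, minus its mean, into
\begin{equation}\label{split}
F^{\rm low}+F^{\rm mid}+F^{\rm high},
\end{equation}
using the multipliers $\chi(k/\eta)$, $\chi(\eta k)-\chi(k/\eta)$ and $1-\chi(\eta k)$.

The part $F^{\rm low}$ is a test sequence with $\|F^{\rm low}\|_2^2+\|(F^{\rm low})'\|_2^2\le C\eta$, so Lemma~\ref{L5} applies to it. By Eq.~\eqref{Xbound}, $\|X(F^{\rm high})\|\to0$ uniformly as $\eta\to0$. Hence $\limsup\|W(F)-W(F^{\rm mid})\|\to0$ as $\eta\to0$.

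By Remark~\ref{tame} all factors are tame, uniformly in $\eta$. Lemma~\ref{L2}(c) thus allows us to replace the $F_a$ by the $F_a^{\rm mid}$, one at a time, with an error that vanishes as $\eta\to0$. By Eq.~\eqref{cov} the resulting change in the $\cC_{ab}$ also vanishes uniformly. \hfill$\square$

\section{The two-point function}

To pass from Theorem~\ref{T1} to second moments we need uniform integrability. Its source is the following result.

\begin{Prop}\label{P4}
Let $L\to\infty$, and let $\cE$ be sets of configurations with $\E1_\cE\to0$. Then $\int_\cE\mathsf e_{0,1}\,d\mu\to0$.
\end{Prop}

\noindent{\em Proof:}
We will show that, for fixed $y\in(0,1)$ and all such $\cE$,
\begin{equation}\label{lower}
\liminf\int_{\cE^c}\mathsf e_{0,y}\,d\mu\ \ge\ m(y):=\int_\R\frac{|k|\,e^{-2|k|y}}{e^{|k|}-1}\,\frac{dk}{2\pi}.
\end{equation}
This suffices. Indeed, Lemma~\ref{L1} and translation invariance then give $\limsup\,\sup_x\int_\cE\mathsf e_{x,y}\,d\mu\le\pi/6-m(y)$. Since $P_1=P_{1-y}*P_y$, the function $\mathsf e_{0,1}$ is an average of the $\mathsf e_{x,y}$. Finally, $m(y)\to\pi/6$ as $y\to0$.

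Let $Y$ be analytic and $\nu=\nu(0,y)$. We have $Y\Omega=\Omega Y(-i/2)$ and $\E|\nu-n|\le C$. Hence
\[
\|\nu^{1/2}Y\Omega\|_\HS^2=n\,\omega(Y^*Y)+O(1),\qquad \|1_\cE\nu^{1/2}Y\Omega\|_\HS^2=o(n).
\]
Applying Eq.~\eqref{CS} separately on $\cE^c$ and on $\cE$ we get
\begin{equation}\label{test}
|\omega(Y^*A(P_y))|\le\Bigl(cn\,\omega(Y^*Y)\int_{\cE^c}\mathsf e_{0,y}\,d\mu\Bigr)^{1/2}+o(n).
\end{equation}

We now choose $Y$. Let $\mathfrak h$ be the Hilbert space of pairs $\zeta=(\zeta_+,\zeta_-)$ of functions on $\R$ with
\[
|\zeta|_{\mathfrak h}^2=\frac1{2\pi g}\sum_\pm\int|\zeta_\pm(k)|^2\,b(\pm k)\frac{dk}{2\pi}.
\]
Consider finite sums $\zeta=\sum_a\gamma_a(\hat f_ae^{ikt_a},\hat f_ae^{-ikt_a})$, with complex $\gamma_a$, fixed real $t_a$, and real $f_a$ such that $\hat f_a\in C_c^\infty(\R\setminus\{0\})$. These sums are dense in $\mathfrak h$, as one sees from their values and $t_a$-derivatives at $t_a=0$.

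Given such a $\zeta$, take an even $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$ with values in $[0,1]$ which equals $1$ on the supports of the $\hat f_a$. Let $\tau_x$ denote translation of operators, and put
\[
Y_0=\sum_a\gamma_a\frac{W(rF_a,t_a)-1}{ir},\qquad Y=\int_\R\varphi(x)\,\tau_x(Y_0^\delta)\,dx ,
\]
where $F_a$ is the periodization of $f_a$. Then $Y$ is analytic. Translation invariance gives
\[
\omega(Y^*Y)\le\omega(Y_0^*Y_0),\qquad \omega(Y^*A(P_y))=\omega\bigl((Y_0^\delta)^*A(G)\bigr),
\]
where $G=\varphi*P_y$ is a gapped test sequence. Let $G_\pm$ be its parts with positive and negative frequencies. Since $\E|\Theta-cu|\le C$ at $y=1$, Eqs.~\eqref{Theta} and \eqref{pair} give
\[
A(G)=\frac{ic}2J(G)-\frac12V(G)=\frac{ic}2\bigl(X_+(G_-)-X_-(G_+)\bigr)+O(1)
\]
in the norm $\|\cdot\|_*$.

We take the limit along the sequence, then $\delta\to0$, and then $r\to0$. By Theorem~\ref{T1}, $\omega(Y_0^*Y_0)\to|\zeta|_{\mathfrak h}^2$. By Proposition~\ref{P3}, $(2/c)\,\omega(Y^*A(P_y))$ tends to the inner product of $\zeta$ with
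\[
\alpha=2ie^{-|k|y}\,(1_{k<0},\,-1_{k>0}),\qquad |\alpha|_{\mathfrak h}^2=\frac{2m(y)}{\pi g}.
\]
We insert this in Eq.~\eqref{test} and let $\zeta\to\alpha$. Since $c/4n=\pi g/2$, we obtain Eq.~\eqref{lower}. \hfill$\square$

\begin{Thm}\label{T2}
Under the assumptions of Theorem~\ref{T1}, Eq.~\eqref{main2} holds.
\end{Thm}

\noindent{\em Proof:}
By Eq.~\eqref{Xbound} we may assume that the $F_a$ are test sequences. It is enough to show that $X(F)^2$ is uniformly integrable for every real test sequence $F$. For then $(W(rF)-1)/ir\to X(F)$ in $\|\cdot\|$ uniformly as $r\to0$, and Theorem~\ref{T1} gives the claim. By Eq.~\eqref{pair},
\begin{equation}\label{Xu}
X(F)=\frac1\pi\re\int F(x-i)\,u(x,1)\,dx .
\end{equation}
Passing to subsequences, we may assume that $L$ is bounded or that $L\to\infty$.

Let $L$ be bounded and write $X=X(F)$. Then $X^2\le C\langle|u|^2\rangle$ at $y=1$. We apply Eq.~\eqref{hardy} to the state proportional to $\omega(X\cdot X)$ and get
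\[
\E X^4\le C\bigl(1+\omega(XHX)\bigr).
\]
By Eq.~\eqref{fsum}, $\omega(XHX)=\re\omega(X^2H)+O(1)$, and $\omega(H^2)\le C$ by Lemma~\ref{L1}. Thus $\E X^4\le C(1+(\E X^4)^{1/2})$, and the fourth moments are bounded.

Now let $L\to\infty$, and evaluate $u,v,\nu$ at $(x,y)=(0,1)$. By Eq.~\eqref{Xu} and translation invariance, it suffices to show that $|u|^2$ is uniformly integrable.

We first note that $u$ converges in law to a complex Gaussian $u_\infty$ whose real and imaginary parts have the same variance $\sigma^2$. To see this, split $u$ with the multipliers used in Eq.~\eqref{split}. Theorem~\ref{T1} applies to the middle part. The high part is small in $L^2$ by Eq.~\eqref{Xbound}. The real part of the low part is $\pi X(P_1^{\rm low})$, and $P_1^{\rm low}$ is a test sequence. By Lemma~\ref{L5}, applied to its multiples, this real part is small in probability when $\eta$ is small. It is bounded in $L^2$, so it is small in $L^{3/2}$. Riesz' inequality in $L^{3/2}$ and translation invariance give the same for the imaginary part.

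Next let $M\to\infty$ at any rate. In Eq.~\eqref{loop} choose $\Phi(s)=0$ for $|s|\le M$ and $\Phi(s)=s$ for $|s|\ge2M$, with $0\le\Phi(s)/s\le1$. The set $\cE=\{|v|>M\}$ has probability $o(1)$, so $\E[\nu1_\cE]=o(n)$. With $\E[\nu v^2]\le Cn$ and Proposition~\ref{P4} we obtain
\[
\E[\nu v^21_{|v|>2M}]=o(n).
\]
Since $\nu/n\to1$ in $L^1$, it follows that $\E[\nu v^2]/n\to\sigma^2$. Eq.~\eqref{cubic} then gives
\[
\E|u|^2+\E[|u|^2\nu]/n\to4\sigma^2 .
\]
By Fatou's lemma each of the two terms has lower limit at least $\E|u_\infty|^2=2\sigma^2$. Hence $\E|u|^2\to\E|u_\infty|^2$. Together with convergence in law, this gives uniform integrability. \hfill$\square$

\section{Conclusion}

Theorems \ref{T1} and \ref{T2} identify the low temperature limit of the density field of the CS gas at every coupling. For fixed $L$ the limit is the thermal free boson on a circle. In the thermodynamic limit it is the field with the kernel in Eq.~\eqref{sinh}. Integrability entered the uniform estimates only through the energy in Lemma~\ref{L1}.

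In the time variable of $H_N$, the condition $t=o(n)$ means times short compared to the square of the thermal length. This is the scale on which the curvature of the dispersion relation is expected to dephase thermal phonons \cite{ISG}. We therefore expect the range of times to be optimal, but we have not proven this. Our results concern the density smeared on the thermal scale. They do not cover the one-body density matrix or the oscillating terms in the density correlations.

\section*{Appendix~A: The partition function}

We prove Lemma~\ref{L1}. Let $\cZ(s)=\Tr e^{-sH}$ and $\ell(t)=-\log(1-e^{-t})$, so that $\int_0^\infty\ell=\pi^2/6$. Let $\bar\lambda$ be the mean of the $\lambda_j$. Then $\sum_j\lambda_j^2\ge N\bar\lambda^2$, and for fixed differences $\lambda_j-\lambda_{j+1}$ the mean runs through a translate of $\Z$. Eq.~\eqref{spec} thus gives
\begin{equation}\label{Zup}
\log\cZ(s)\le\log\Bigl(1+\sqrt{\pi g/(sh)}\Bigr)+2\sum_{1\le j\le N/2}\ell\bigl(shj(1-j/N)\bigr).
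\end{equation}
Using $1-j/N\ge1/2$ and comparing with an integral we get $\log\cZ(1/2)\le CL$. Since $\cZ(1)\ge1$, this proves the first claim, and Jensen's inequality gives $\omega(H)\le CL$.

Now let $L\to\infty$ and fix $0<\eta<1/2$. Since $hN=2\pi n\to\infty$, the terms with $j>\eta N$ in Eq.~\eqref{Zup} contribute $o(L)$. Hence
\[
\limsup L^{-1}\log\cZ(s)\le\frac{\pi}{6s(1-\eta)} .
\]
For a lower bound put $M=\lfloor\eta N\rfloor$. We keep only
\[
\lambda=(\alpha_1,\dots,\alpha_M,0,\dots,0,-\gamma_M,\dots,-\gamma_1),
\]
where $\alpha$ and $\gamma$ are partitions in an $M\times M$ box. For these, $\eps_\lambda\le h(1+\eta/g)(|\alpha|+|\gamma|)$. With $q=e^{-sh(1+\eta/g)}$ we get
\[
\cZ(s)\ge\prod_{j=1}^M\Bigl(\frac{1-q^{M+j}}{1-q^j}\Bigr)^2,\qquad
\liminf L^{-1}\log\cZ(s)\ge\frac\pi{6s(1+\eta/g)} .
\]
So the convex functions $L^{-1}\log\cZ(s)$ converge to $\pi/(6s)$. Their derivatives at $s=1$ then converge too, which gives $\omega(H)/L\to\pi/6$. \hfill$\square$

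\section*{Appendix~B: On the thermal norms}

We prove Lemma~\ref{L2}.

(a) Put $s=\eps_\kappa-\eps_\lambda$. The weight of the entry $(\lambda,\kappa)$ in the Duhamel product is $d=(p_\lambda-p_\kappa)/s$, and $\dot Z_{\lambda\kappa}=-isZ_{\lambda\kappa}$. This gives the two identities. The weight in $\|\cdot\|^2$ is $p_\lambda+p_\kappa=d\,s\coth(s/2)$. The inequalities follow from
\[
2\le s\coth(s/2)\le2+\min(|s|,s^2/6),\qquad |e^{ist}-1|^2\le\min(s^2t^2,2|st|).
\]

(b) The bounds on multiplication and the KMS relation follow from $\Omega Y=Y(i/2)\Omega$ and $Y\Omega=\Omega Y(-i/2)$. The last bound follows from $(Y,Z)=\int_0^1\omega(Y^*(-is)Z)\,ds$.

(c) Shifting the Gaussian gives $\|Y^\delta(z)\|_\infty\le e^{(\im z)^2/2\delta^2}\|Y\|_\infty$. Averaging gives the tameness of $Y^\delta$, with the same $\theta$, and the convergence $Y^\delta\to Y$. Next,
\[
\|ZY\Omega\|_\HS\le\|Z\|_\infty\|Y-Y^\delta\|+C_\delta\|Z\|,\qquad \|\Omega ZY\|_\HS\le\|Z\|\,\|Y\|_\infty ,
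\]
and similarly for $YZ$. This proves the statement on $Z$. Applying it to
\[
Y_1(t)Y_2(t)-Y_1Y_2=(Y_1(t)-Y_1)Y_2(t)+Y_1(Y_2(t)-Y_2)
\]
shows that products are tame.

(d) By Eq.~\eqref{holder} and (b), $\|[Z,Y]\|_*\le2\|Z\|\,\|Y-Y^\delta\|+C_\delta\|Z\|_*$ for every $\delta>0$. \hfill$\square$

\section*{Appendix~C: Proofs}

\subsection*{C.1 Proof of Lemma~\ref{L3}}

Write $A=A(F)$, $V=V(F)$ and $F_j=F(x_j)$. Since $\partial_j\beta_l=\partial_l\beta_j$, we have $\partial_jV=F_j''+F_j'\beta_j+(A\beta_j)$. Therefore
\[
[\cL,A]=\sum_j\Bigl(-2F_j'\partial_j^2-F_j''\partial_j-\beta_jF_j'\partial_j+(A\beta_j)\partial_j\Bigr)=2T(F')+\nabla V\cdot\nabla .
\]
Adding $\frac12[\cL,V]=\frac12(\cL V)-\nabla V\cdot\nabla$ gives the first claim.

Next, $\cL\rho_k=-V(e_k')=k\Theta_k$, i.e., $\cL u=\Lambda\Theta$. We have $\nabla\rho_a\cdot\nabla\rho_b=-ab\,\rho_{a+b}$ and $2h\sum_{0<a<k}a(k-a)=(k^3-h^2k)/3$. Hence
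\[
\cL(u^2)=2u\Lambda\Theta-2\nabla u\cdot\nabla u=2u\Lambda\Theta+\tfrac13(\Lambda^3-h^2\Lambda)u ,
\]
and so
\[
\cL\Theta=(c+(1-g)\Lambda)\Lambda\Theta+2gu\Lambda\Theta+\tfrac g3(\Lambda^3-h^2\Lambda)u .
\]
Since $\Lambda$ is a derivation,
\[
u\Lambda\Theta=\Lambda\Bigl(\tfrac c2u^2+\tfrac{2g}3u^3+\tfrac{1-g}2\Lambda(u^2)\Bigr)-(1-g)(\Lambda u)^2 .
\]
Collecting terms we find $\cL\Theta=\Lambda(c^2u+S)$ with $S$ as in Eq.~\eqref{S}. \hfill$\square$

\subsection*{C.2 Proof of Lemma~\ref{L4}}

By Lemma~\ref{L2}(a) and translation invariance,
\[
(\dot J(F),\dot J(F))=\frac4{c^3L^2}\sum_k|\hat F(k)|^2\,\omega(M_k),\qquad M_k=\bigl[[\cL,B(e_k)],B(e_{-k})\bigr].
\]
Here $M_0=0$ and $\omega(M_{-k})=\omega(M_k)$. So it is enough to show that $\omega(M_k)\le C_Kk^2n^3L$ for $0<k\le K$.

We compute the differential operator $M_k$ away from collisions. There, conjugation with $\Psi_0$ turns $\cL+E_0$ into $H_N$, and $B(F)$ into $\sum_j(F_j\partial_j+\frac12F_j')$. For one particle,
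\[
[-\partial^2,F\partial+\tfrac12F']=-2\partial F'\partial-\tfrac12F''' .
\]
For $F=e_k$, the commutator of this with $e_{-k}\partial+\frac12e_{-k}'$ is $-6k^2\partial^2+k^4/2$. The pair potential contributes $4\sin^2(kx/2)U''(x)$. Thus
\[
M_k=6k^2(\cL+E_0)+\frac{Nk^4}2+\sum_{j<l}\kappa(x_j-x_l),\qquad \kappa(x)=4\sin^2(kx/2)U''(x)-6k^2U(x).
\]

Write $k=mh$ and $\sigma=\sin(hx/2)$, and let
\[
\Delta_a=\frac{\sin^2(ahx/2)}{\sigma^2}=\sum_{|b|<a}(a-|b|)e^{ibhx}\ge0
\]
be the Fej\'er kernels. With $\gamma=g(g-1)h^2/2$ we have $U=\gamma\sigma^{-2}$ and $U''=\gamma h^2(\frac32\sigma^{-4}-\sigma^{-2})$. Since $m^2-\Delta_m=4\sigma^2\sum_{0<a<m}(m-a)\Delta_a$, we get
\[
\kappa=-\gamma h^2\Bigl(4\Delta_m+24\sum_{0<a<m}(m-a)\Delta_a\Bigr).
\]
So $|\kappa|$ is a trigonometric polynomial with frequencies in $(-k,k)$ and coefficients at most $Chk^3$. In particular, the formula for $M_k$ holds on all smooth symmetric functions. By Eq.~\eqref{Xbound},
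\[
\E\sum_{j<l}|\kappa(x_j-x_l)|\le Chk^3\Bigl(N^2+2\sum_{0<a<k}\E|\rho_a|^2\Bigr)\le C_Kk^3n^2L .
\]
Finally, $\omega(\cL)\le CnL$ by Lemma~\ref{L1}, and $E_0\le Cn^3L$. This gives the required bound. \hfill$\square$

\end{document}
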